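\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\po}{\preceq}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dn}{\downarrow}
\newcommand{\up}{\uparrow}
\renewcommand{\P}{\mathsf{P}}
\DeclareMathOperator{\dist}{dist}

\title{Exponential ergodicity of order--preserving Markov processes: a converse theorem and sharp rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

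\begin{document}
\maketitle

\begin{abstract}
Butkovsky and Scheutzow proved that an order--preserving Markov semigroup is exponentially ergodic in the Wasserstein metric if it has a Lyapunov function, satisfies a swap condition, and meets technical assumptions linking the order to the metric. We extend this theorem and prove a converse: once the swap condition holds on an open set charged by the invariant measure, exponential convergence forces the existence of a Lyapunov function. We also determine exactly in which ordered Banach spaces the technical assumptions can be replaced by a moment of arbitrarily small order, and we find the optimal exponent in the rate. Among Banach lattices these are the spaces of finite cotype. In all other ordered Banach spaces convergence can be arbitrarily slow. As an application, we obtain a necessary and sufficient condition for exponential ergodicity of stochastic reaction--diffusion equations with bounded drift and degenerate noise.
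\end{abstract}

\section{Introduction}

This article aims to turn the known sufficient conditions for exponential ergodicity of order--preserving Markov processes into necessary and sufficient ones. Such processes often have mutually singular transition probabilities, so the classical theory of small sets \cite{MT} does not apply to them. A typical example is a reaction--diffusion equation driven by finitely many Brownian motions.

Our starting point is the main result of Butkovsky and Scheutzow \cite[Theorems 2.3 and 2.4]{BS}. It derives exponential convergence in the Wasserstein metric from hypotheses of two kinds. The dynamical hypotheses are a Lyapunov condition and a swap condition. The technical hypotheses require a function $\varphi$, with bounded second moments, whose increments dominate the distance between ordered points. Such a function was found for $L_p$ in \cite{BS} and for certain Besov spaces in \cite{GT}. Two questions remain. Are the dynamical hypotheses necessary? And when can the technical ones be dispensed with?

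Conditions of swap type go back to \cite{DF,BL}. Later work has mostly used the Kolmogorov distance $\kappa$, whose test functions are the increasing functions. Kamihigashi and Stachurski \cite{KS1} obtained exponential bounds in $\kappa$ from a drift condition and an order--theoretic minorization. Foss and Scheutzow \cite{FS} gave general criteria for existence and uniqueness of the invariant measure. Convergence without a rate is characterized in \cite{KS2}, for spaces with compact order intervals. In total variation, the necessity of a Lyapunov function is classical \cite[Chapter 15]{MT}, \cite{GLR}. Its proof rests on regeneration and on Kendall's renewal theorem, and the processes considered here need not regenerate. We are not aware of an earlier converse in the ordered setting.

We prove three results.

First, the technical hypotheses of \cite{BS} can be replaced by a polynomial bound on the length of increasing chains, together with a moment bound along a single trajectory (Theorem~\ref{T:direct}). This contains both theorems of \cite{BS}. It also covers the supremum norm, for which no function $\varphi$ exists.

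Second, a Lyapunov function with a suitable level set is necessary and sufficient for exponential convergence in $\kappa$, for every closed partial order. Under a local swap condition it is also necessary for exponential convergence in the much weaker Wasserstein metric (Theorem~\ref{T:converse}). Thus, on $L_p$ for example, the dynamical hypotheses of \cite{BS} characterize exponential ergodicity (Corollary~\ref{C:lattice}).

Third, every ordered Banach space has an explicit index $\beta\in[0,1]$ with the following property (Theorem~\ref{T:Banach}). If $\beta>0$, the dynamical hypotheses and any moment of the invariant measure give exponential convergence, and $\beta$ is the optimal exponent relating the two distances. If $\beta=0$, there is no rate at all, even for processes confined to a compact set.

The main tool for the converse is a pair of first--entrance and last--exit decompositions in which all functions are monotone. They lead to a closed system of quadratic inequalities, which takes the place of Kendall's theorem. The direct results use a counting argument along a stationary sequence of ordered couplings.

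Two limitations should be noted. Outside Banach spaces we do not claim that the chain condition is necessary. Outside Banach lattices, the converse for the Wasserstein metric assumes that the prefactor in the convergence bound is locally bounded.

Section~\ref{S:2} states the general results, and Section~\ref{S:3} compares the two distances. Section~\ref{S:4} applies both directions of the theory to a stochastic PDE. The remaining proofs are collected in Section~\ref{S:5}.

\textbf{Convention on constants}. The letters $C$ and $c$ stand for positive constants that may differ between occurrences. All functions are Borel unless stated otherwise.

\section{A characterization of exponential ergodicity for order--preserving processes}\label{S:2}

Let $(E,\rho)$ be a complete separable metric space with a partial order $\po$ whose graph is closed. For $S\subset E$ put
$$
S^\dn:=\{x: x\po y\text{ for some }y\in S\},\qquad S^\up:=\{x: y\po x\text{ for some }y\in S\}.
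$$
These sets are closed when $S$ is compact. We write $A\po B$ if $a\po b$ for all $a\in A$, $b\in B$.

Let $(P_t)$ be a Markov transition function on $E$, and write $P_t^x:=P_t(x,\cdot)$. Time runs over $\Z_+$ or $[0,\infty)$. In the second case the converse results assume that $P_t(x,A)$ is measurable in $(t,x)$. \emph{Throughout, $(P_t)$ is order--preserving}: $P_tf$ is increasing whenever $f$ is bounded and increasing. No Feller property is assumed.

For $d\colon E\times E\to[0,\infty)$, let $W_{d\wedge1}(\mu,\nu)$ be the infimum of $\mathsf E[d(X,Y)\wedge1]$ over all couplings of $\mu$ and $\nu$. The metric $\W:=W_{\rho\wedge1}$ is complete and induces weak convergence. The Kolmogorov distance is
$$
\kappa(\mu,\nu):=\sup\{|\mu f-\nu f|: f\colon E\to[0,1]\text{ increasing}\}.
$$
It is a metric \cite{KK}, and $P_t$ does not increase it. For the trivial order it is the total variation distance.

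\begin{Definition}
\begin{enumerate}[(i)]
\item A function $V\colon E\to[0,\infty)$ is a \emph{Lyapunov function} if, for some $\gamma,K>0$,
\begin{equation}\label{lyap}
P_tV\le e^{-\gamma t}V+K(1-e^{-\gamma t})\quad\text{for all }t.
\end{equation}
\item The \emph{swap condition} holds on $S\subset E$ if there are $T,\eps>0$ and Borel sets $A\po B$ such that $P_T(x,A)\ge\eps$ and $P_T(x,B)\ge\eps$ for all $x\in S$.
\item A set $S$ is \emph{order--small} if there are $T,\eps>0$ such that $\kappa(P_T^x,P_T^y)\le1-\eps$ for all $x,y\in S$ (compare \cite{KS1}).
\item \emph{Condition} (H) holds if there is a Lyapunov function such that $\{V\le R\}$ is order--small for some $R>2K$.
\end{enumerate}
\end{Definition}

The swap condition on $S$ makes $S$ order--small. Indeed, let $f\colon E\to[0,1]$ be increasing and put $a=\sup_Af\le\inf_Bf$. Then $\eps a\le P_Tf\le\eps a+1-\eps$ on $S$.

For $r>0$ and $S\subset E$, let $N_d(r,S)$ be the supremum of all $n$ for which there is a chain
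$$
x_0\po y_1\po x_1\po y_2\po\dots\po y_n\po x_n,\qquad x_i\in S,\quad d(x_{i-1},y_i)>r.
$$
It is zero if there is no such chain. We can now state the direct theorem.

\begin{Theorem}\label{T:direct}
Assume {\rm(H)}. Suppose that there are $\Phi\colon E\to[0,\infty]$ and $p\ge1$ such that
\begin{equation}\label{chain}
N_d(r,\{\Phi\le R\})\le C(R/r)^p,\qquad 0<r\le1\le R.
\end{equation}
Put $M(x):=\sup_tP_t\Phi(x)$. Then for each $\theta>0$ there are $C,\lambda>0$ such that
\begin{equation}\label{twopoint}
W_{d\wedge1}(P_t^x,P_t^y)\le C(1+V(x)+V(y))^\theta(1+M(x))^\theta e^{-\lambda t}
\end{equation}
for all $x,y,t$. If $d=\rho$ and $M(x_0)<\infty$ for one point $x_0$, then there is a unique invariant measure $\pi$, and for each $\theta>0$ there are $C,\lambda>0$ such that
\begin{equation}\label{experg}
\W(P_t^x,\pi)\le C(1+V(x))^\theta e^{-\lambda t}\quad\text{for all }x,t.
\end{equation}
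\end{Theorem}

\begin{Remark}\label{R:BS}
Besides order preservation, \cite[Theorems 2.3 and 2.4]{BS} assume:
\begin{itemize}
\item[(2)] $P_tV\le V-\gamma\int_0^tP_sV\,ds+K't$;
\item[(3)] $d(x,y)\le\varphi(y)-\varphi(x)$ whenever $x\po y$;
\item[(4)] $\sup_tP_t\varphi^2(x)<\infty$ for all $x$;
\item[(5)] the swap condition with $T=1$ on $\{V\le4K'/\gamma\}$;
\item[(6)] $\rho\le d^{\delta}$ for some $\delta\in(0,1]$;
\item[(7)] a power of $\sup_tP_t\varphi^2$ is bounded by $C(1+V)$.
\end{itemize}
Conditions (2) and (5) imply (H) with $K=K'/\gamma$. Summing (3) along a chain gives $N_d(r,\{|\varphi|\le R\})\le2R/r$. Hence \eqref{chain} holds with $\Phi=|\varphi|^a$ for every $a>0$, and under (6) it also holds for $\rho$. So Theorem~\ref{T:direct} contains both results. For \eqref{experg}, condition (7) is not needed, and (4) is needed only at one point and with an arbitrarily small exponent.
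\end{Remark}

To state the converse, call $\rho$ \emph{compatible} with the order if the following holds whenever $x\po y$:
\begin{itemize}
\item for every $y'$ there is $x'\po y'$ with $\rho(x,x')\le\rho(y,y')$;
\item for every $x'$ there is $y'\succeq x'$ with $\rho(y,y')\le\rho(x,x')$.
\end{itemize}
This holds in every ordered Banach space, by translation. It also holds for the trivial order on any space.

\begin{Theorem}\label{T:converse}
Let $\pi$ be an invariant probability measure. The following are equivalent.
\begin{enumerate}[{\rm(a)}]
\item Condition {\rm(H)} holds.
\item There are a $\pi$-integrable $V\colon E\to[0,\infty)$ and $C,\lambda>0$ such that, for all $x,t$ and all increasing $f$ with $|f|\le1+V$,
\begin{equation}\label{gap}
|P_tf(x)-\pi f|\le C(1+V(x))e^{-\lambda t}.
\end{equation}
\item There are $\lambda>0$ and a finite function $M$ such that $\kappa(P_t^x,\pi)\le M(x)e^{-\lambda t}$ for all $x,t$.
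\end{enumerate}
If $\rho$ is compatible with the order, then {\rm(H)} holds with a locally bounded $V$ if and only if
\begin{enumerate}
\item[{\rm(d)}] some open set of positive $\pi$-measure is order--small, and there are $\lambda>0$ and a locally bounded, not necessarily Borel, function $M$ such that
$$
|P_tf(x)-\pi f|\le M(x)e^{-\lambda t}
$$
for all $x,t$ and all increasing $1$-Lipschitz $f\colon E\to[0,1]$.
\end{enumerate}
Finally, if {\rm(H)} holds and the swap condition holds on some set of positive $\pi$-measure, then it holds on every level set $\{V\le R\}$.
\end{Theorem}

The estimate in (d) follows from $\W(P_t^x,\pi)\le M(x)e^{-\lambda t}$. The order--small set cannot be omitted from (d): the deterministic chain $x\mapsto x/2$ on $\R$ converges exponentially in $\W$, but does not converge in $\kappa$.

Now let $E$ be a separable Banach space ordered by a closed convex cone $E_+\ne\{0\}$ with $E_+\cap(-E_+)=\{0\}$. Define
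$$
\alpha(n):=\inf\{\|z_1+\dots+z_n\|: z_i\in E_+,\ \|z_i\|\ge1\},\qquad
\beta:=0\vee\sup_{n\ge2}\frac{\log\alpha(n)}{\log n}.
$$
Thus $\beta\in[0,1]$, and $\beta>0$ if and only if $\alpha(n)>1$ for some $n$.

\begin{Theorem}\label{T:Banach}
\begin{enumerate}[{\rm(i)}]
\item Let $\beta>0$ and assume {\rm(H)}. Then there is a unique invariant measure $\pi$, and for every $b\in(0,\beta)$
\begin{equation}\label{Brate}
\W(P_t^x,\pi)\le CR\,\kappa(P_t^x,\pi)^b+2\pi(\|z\|>R),\qquad R\ge1.
\end{equation}
In particular, \eqref{experg} holds if $\pi$ has a moment of some positive order.
\item Let $\beta=0$, and let $r(t)>0$ tend to $0$. In both discrete and continuous time there is an order--preserving transition function that satisfies the swap condition on all of $E$ (hence {\rm(H)} with $V=0$), has a compactly supported invariant measure $\pi$, and satisfies
$$
\limsup_{t\to\infty}\W(P_t^0,\pi)/r(t)=\infty.
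$$
\item Let $\beta>0$. There is an order--preserving chain that satisfies the swap condition on all of $E$ and has a compactly supported invariant measure $\pi$, with
$$
\kappa(P_n^0,\pi)\le2^{-n},\qquad \W(P_n^0,\pi)\ge c\,n^{-2}2^{-\beta n},\qquad n\ge1.
$$
Hence \eqref{Brate} fails for every $b>\beta$.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{C:lattice}
Let $E$ be a separable Banach lattice and $\pi$ an invariant measure. Suppose that the swap condition holds on an open set of positive $\pi$-measure. Consider the statements:
\begin{enumerate}[{\rm(I)}]
\item there are $\lambda>0$ and a finite function $M$ with $\W(P_t^x,\pi)\le M(x)e^{-\lambda t}$ for all $x,t$;
\item there is a Lyapunov function such that the swap condition holds on all its level sets.
\end{enumerate}
Then {\rm(I)} implies {\rm(II)}. If $E$ has finite cotype and $\pi$ has a moment of some positive order, the two are equivalent.
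\end{Corollary}

In continuous time, the Lyapunov function that we construct satisfies condition (2) of Remark~\ref{R:BS} verbatim. Condition (5) then holds after a change of the unit of time.

\begin{proof}[Outline of the proofs]
Condition (H) gives exponential decay in $\kappa$ by a Harris--type argument. To pass to $\W$, we arrange copies of the two laws in a long, mostly increasing sequence. Large steps in this sequence are rare, because chains are short.

For the converse, take a large set $S$. The probability of avoiding $S^\dn$ for $n$ steps is an increasing function of the initial point, so $\kappa$ controls it. In turn, this probability and its analogue for $S^\up$ control $\kappa$. The resulting inequalities close, and the avoidance probabilities decay exponentially. Their generating function is the Lyapunov function.
\end{proof}

The following examples illustrate the geometric conditions.

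\begin{Example}\label{E:cotype}
In $L_p$, $1\le p<\infty$, positive functions satisfy $\|\sum z_i\|^p\ge\sum\|z_i\|^p$, with equality for disjoint supports. So $\beta=1/p$ in infinite dimensions. In $c_0$ and $\mathcal C([0,1])$ we have $\beta=0$.

Recall that the cone is \emph{normal} if $0\po x\po y$ implies $\|x\|\le C_0\|y\|$ for a fixed $C_0$. In that case $\|\sum\pm z_i\|\le(2C_0+1)\|\sum z_i\|$ for positive $z_i$. Hence $\beta\ge1/q$ if the space has cotype $q$. This covers every normal cone in a Hilbert space, and the Schatten classes $S_p$, $p<\infty$, of self-adjoint operators.

A Banach lattice without finite cotype contains, for all $n$ and $\eps>0$, $n$ disjoint positive vectors of norm at least $1$ whose sum has norm at most $1+\eps$ \cite[Section 1.f]{LT}. Therefore \emph{a Banach lattice has $\beta>0$ if and only if it has finite cotype}.
\end{Example}

\begin{Example}
On $\mathcal C([0,1])$ with the supremum distance, condition (3) fails \cite[Example 3.5]{BS}. Let $\Phi$ be the H\"older norm of exponent $a\in(0,1]$. Each step $x_i-x_{i-1}$ of a chain counted by $N_\rho(r,\{\Phi\le R\})$ has integral at least $cr(r/R)^{1/a}$. These integrals sum to at most $2R$. So \eqref{chain} holds with $p=1+1/a$.
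\end{Example}

\begin{Example}
The moment in Theorem~\ref{T:Banach}(i) is needed even on $\R$. Let $\pi$ have a positive even density, decreasing on $[0,\infty)$, and distribution function $F$. Let the chain jump from $x$ to $F^{-1}(F(x)/2)$ or $F^{-1}((F(x)+1)/2)$ with equal probabilities. It is order--preserving, leaves $\pi$ invariant, and satisfies the swap condition on $\R$. Since $P_n^x$ has $2^n$ atoms, $\W(P_n^x,\pi)\ge\pi(|z|>2^n)$. This decays exponentially only if $\pi$ has a moment of positive order.
\end{Example}

\section{Increasing chains and distance between probability measures}\label{S:3}

In this section we bound the Wasserstein distance in terms of $\kappa$. The first lemma is a standard consequence of Strassen's theorem.

\begin{Lemma}\label{L:Strassen}
Any $\mu,\nu$ have a coupling with $\P(X\po Y)\ge1-\kappa(\mu,\nu)$. If $\mu_n\to\mu$ weakly, then $\kappa(\mu,\nu)\le\liminf\kappa(\mu_n,\nu)$.
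\end{Lemma}
\begin{proof}
By \cite[Theorem 11]{St}, a coupling with $\P(X\po Y)\ge1-\delta$ exists if $\nu(U)\le\mu(U^\dn)+\delta$ for all open $U$. For compact $F\subset U$ we have $\nu(F)\le\nu(F^\dn)\le\mu(F^\dn)+\kappa(\mu,\nu)$. Inner regularity gives the first claim.

For the second, put $\delta=\liminf\kappa(\mu_n,\nu)$. The above couplings of $\mu_n$ and $\nu$ are tight. Since the order is closed, a suitable limit point is a coupling of $\mu$ and $\nu$ with $\P(X\po Y)\ge1-\delta$. Hence $\mu f-\nu f\le\delta$ for increasing $f\colon E\to[0,1]$. The opposite inequality is symmetric.
\end{proof}

The next lemma iterates the three--term sandwich of \cite[Lemma 3.4]{BS}, and replaces the function $\varphi$ by counting.

\begin{Lemma}\label{L:count}
Put $\kappa=\kappa(\mu,\nu)$. There are random elements $X_0,Y_1,X_1$ with laws $\mu,\nu,\mu$ such that $\P(X_0\po Y_1\po X_1)\ge1-2\kappa$ and
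\begin{equation}\label{count}
\P(d(X_0,Y_1)>r)\le2\kappa\,(1+N_d(r,S))+2\mu(E\setminus S)
\end{equation}
for all $r>0$ and all Borel $S$ with $N_d(r,S)<\infty$.
\end{Lemma}
\begin{proof}
Apply Lemma~\ref{L:Strassen} to $(\mu,\nu)$ and to $(\nu,\mu)$. Using the disintegrations of these two couplings alternately as transition kernels, construct a sequence $X_0,Y_1,X_1,Y_2,\dots$ with $X_0\sim\mu$. All triples $(X_{i-1},Y_i,X_i)$ have the same law.

Call $i$ \emph{broken} if $X_{i-1}\po Y_i\po X_i$ fails. This has probability at most $2\kappa$. Call $i$ \emph{long} if it is not broken, $X_{i-1},X_i\in S$, and $d(X_{i-1},Y_i)>r$.

By transitivity, a run of consecutive unbroken indices contains at most $N=N_d(r,S)$ long ones. So among $1,\dots,n$ the number of long indices is at most $N$ times one plus the number of broken ones. Taking expectations gives $n\P(1\text{ is long})\le N(1+2\kappa n)$. Letting $n\to\infty$, we get $\P(1\text{ is long})\le2\kappa N$, and \eqref{count} follows.
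\end{proof}

\begin{Lemma}\label{L:Banach}
Let $E$ be an ordered Banach space as above with $\beta>0$. Then the cone is normal. For $b\in(0,\beta)$, $R\ge1$ and all $\mu,\nu$,
\begin{align}
\W(\mu,\nu)&\le CR\,\kappa(\mu,\nu)^b+2\mu(\|z\|>R),\label{transfer}\\
\nu(\|z\|>CR)&\le2\kappa(\mu,\nu)+2\mu(\|z\|>R).\label{tails}
\end{align}
\end{Lemma}
\begin{proof}
Choose $m\ge2$ with $\alpha(m)\ge m^b>1$. Let $0\po x\po y$ with $\|x\|=1$ and $\|y\|<1/2$. Take $m-1$ copies of $2x$ and the vector $2(m-1)(y-x)$. These $m$ vectors are positive, have norm at least $1$, and sum to $2(m-1)y$. Hence $\|y\|\ge1/(2m)$, and the cone is normal with $C_0=2m$.

Grouping vectors into blocks gives $\alpha(m^{k+1})\ge\alpha(m)\alpha(m^k)$, a familiar device in the theory of cotype. By normality, $\alpha(n)\ge\alpha(m^k)/C_0$ for $n\ge m^k$. Therefore $\alpha(n)\ge cn^b$.

Let $S$ be the ball of radius $R$. A chain counted by $N_\rho(r,S)$ satisfies $0\po\sum_i(y_i-x_{i-1})\po x_n-x_0$, so $r\alpha(n)\le2C_0R$. Thus $N_\rho(r,S)\le C(R/r)^{1/b}$. Since $b<1$,
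$$
\int_0^1\min\bigl(1,C\kappa(R/r)^{1/b}\bigr)\,dr\le CR\kappa^b,
$$
and integrating \eqref{count} gives \eqref{transfer}. Finally, $X_0\po Y_1\po X_1$ and $X_0,X_1\in S$ imply $\|Y_1\|\le(1+2C_0)R$. This gives \eqref{tails}.
\end{proof}

\section{Exponential ergodicity of a reaction--diffusion equation with bounded drift}\label{S:4}

Let $\T$ be the flat torus of unit side in any dimension. Consider
\begin{equation}\label{spde}
du(t,\xi)=[\Delta u(t,\xi)+f(u(t,\xi),\xi)]\,dt+\sum_{k=1}^m\sigma_k(\xi)\,dW^k(t),\qquad\xi\in\T,
\end{equation}
with independent Brownian motions $W^k$. Exponential ergodicity is proved in \cite[Theorem 4.5]{BS} when $uf(u,\xi)\le K_1-K_2u^2$ and some combination of the $\sigma_k$ is strictly positive. We treat the complementary case of bounded drifts, where the existence of a Lyapunov function is the main issue.

\medskip\noindent\textbf{Assumption A.} \emph{The function $f$ is bounded, continuous, and Lipschitz in $u$ uniformly in $\xi$. The limits $f_\pm(\xi)=\lim_{u\to\pm\infty}f(u,\xi)$ exist. All $\sigma_k$ belong to $\mathcal C^2(\T)$, and $\int_\T\sigma_1\ne0$.}

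\medskip
Under this assumption \eqref{spde} has a unique solution for every initial condition in $L_2(\T)$. The solution is a Markov process, and It\^o's formula for the squared norm applies \cite[Chapter 4]{LR}. The process is order--preserving: for large $L$ the map $u\mapsto f(u,\xi)+Lu$ is increasing, so the Picard iteration with the semigroup $e^{t(\Delta-L)}$ preserves order.

\begin{Theorem}\label{T:spde}
Suppose that Assumption~{\rm A} holds. Equation \eqref{spde} has an invariant measure $\pi$ satisfying
$$
\W(P_t^x,\pi)\le M(x)e^{-\lambda t},\qquad x\in L_2(\T),\ t\ge0,
$$
for some $\lambda>0$ and some finite function $M$, if and only if
\begin{equation}\label{LL}
\int_\T f_+(\xi)\,d\xi<0<\int_\T f_-(\xi)\,d\xi.
\end{equation}
\end{Theorem}

Condition \eqref{LL} has the form introduced by Landesman and Lazer \cite{LL} for elliptic problems at resonance. One Brownian motion suffices, and $\sigma_1$ may change sign. The necessity of \eqref{LL} is deduced from the converse theorem.

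\section{Proofs}\label{S:5}

\subsection{Proofs for Section~\ref{S:2}}

We start with the decay in $\kappa$. For bounded $f$, an estimate of this kind is due to \cite{KS1}. The proof below adapts Hairer and Mattingly's proof of Harris' theorem \cite{HM} to increasing functions.

\begin{Lemma}\label{L:Harris}
Assume {\rm(H)}. There are $C,\lambda>0$ such that
\begin{equation}\label{harris}
|\mu P_tf-\nu P_tf|\le C(1+\mu V+\nu V)e^{-\lambda t}
\end{equation}
for all increasing $f$ with $|f|\le1+V$ and all $\mu,\nu$ integrating $V$. There is at most one invariant measure $\pi$, and it satisfies $\pi V\le K$ and \eqref{gap}. It exists if $(P_t^x)_t$ is $\W$-Cauchy for some $x$.
\end{Lemma}
\begin{proof}
Let $T,\eps$ be the constants of the order--small set $\{V\le R\}$. Put $\vartheta=e^{-\gamma T}$, $a=\eps/(2K)$, and
$$
|f|_*:=\sup_{x,y}\frac{f(x)-f(y)}{2+aV(x)+aV(y)}.
$$
Let $f$ be increasing with $|f|_*\le1$. After subtracting $\sup(f-1-aV)$, we may assume $|f|\le1+aV$. The truncation $\tilde f$ of $f$ to $[-1,1]$ is increasing, and $|f-\tilde f|\le aV$.

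Write $v=V(x)+V(y)$. If $v\le R$, then
$$
P_Tf(x)-P_Tf(y)\le2(1-\eps)+a\vartheta v+2aK\le\max(1-\eps/2,\vartheta)\,(2+av).
$$
If $v>R$, then
$$
P_Tf(x)-P_Tf(y)\le2+av-a(1-\vartheta)(v-2K)\le\Bigl(1-\frac{a(1-\vartheta)(R-2K)}{2+aR}\Bigr)(2+av).
$$
So $P_T$ is a strict contraction for $|\cdot|_*$ on increasing functions. The function $P_tf$ is again increasing, by truncation, and $|P_tf|_*\le(1+aK)|f|_*$ for every $t$. This proves \eqref{harris}.

If $\pi$ is invariant, then $\pi(V\wedge n)\le\pi((e^{-\gamma t}V+K)\wedge n)$. Letting $t\to\infty$ and then $n\to\infty$ gives $\pi V\le K$. Now \eqref{harris} yields uniqueness and \eqref{gap}.

By \eqref{harris} and \eqref{lyap},
\begin{equation}\label{cauchy}
\kappa(P_t^x,P_{t+s}^x)\le C(1+V(x))e^{-\lambda t}\quad\text{for all }s,t.
\end{equation}
If $(P_t^x)$ is $\W$-Cauchy, it has a weak limit $\pi$, and $\kappa(P_t^x,\pi)\to0$ by Lemma~\ref{L:Strassen}. Hence $\kappa(\pi P_s,\pi)\le\kappa(\pi,P_t^x)+\kappa(P_{t+s}^x,\pi)\to0$, so $\pi$ is invariant.
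\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:direct}]
Suppose $\kappa(\mu,\nu)\le\delta\le1$ with $\delta>0$. Apply \eqref{count} with $S=\{\Phi\le R\}$ and $r=1/R=\delta^{1/(2p+1)}$. By \eqref{chain} and Markov's inequality,
\begin{equation}\label{gentransfer}
W_{d\wedge1}(\mu,\nu)\le C(1+\mu\Phi)\,\delta^{1/(2p+1)}.
\end{equation}
Together with \eqref{harris}, this gives \eqref{twopoint} for $\theta=1$. Since $W_{d\wedge1}\le1$, we may raise the bound to the power $\theta\wedge1$.

Let $d=\rho$ and $M(x_0)<\infty$. By \eqref{gentransfer} and \eqref{cauchy}, $(P_t^{x_0})$ is $\W$-Cauchy, so Lemma~\ref{L:Harris} provides $\pi$. To obtain \eqref{experg}, write $\W(P_t^x,\pi)\le\W(P_t^{x_0},P_t^x)+\W(P_t^{x_0},\pi)$, and apply \eqref{gentransfer} with $\mu=P_t^{x_0}$ to both terms.
\end{proof}

The next proposition is the core of the converse. It uses exponential convergence of only two observables. We fix $\eta:=1/2000$.

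\begin{Proposition}\label{P:key}
Let $P$ be an order--preserving kernel with invariant measure $\pi$. Let $S_0\subset S$ be Borel sets. Let $\chi^+,\chi^-\colon E\to[0,1]$ be increasing and decreasing, respectively. For a probability measure $\mu$ put
$$
k_n(\mu):=\kappa(\mu P^n,\pi),\qquad w_n(\mu):=\max_\pm|\mu P^n\chi^\pm-\pi\chi^\pm|.
$$
Assume that
\begin{enumerate}[{\rm(i)}]
\item $\pi(S_0)\ge1-\eta$, and $\chi^\pm=0$ on $S_0$;
\item $\{\chi^+<1\}\subset S^\dn$ and $\{\chi^-<1\}\subset S^\up$;
\item $k_1(\delta_x)\le\eta$ and $w_n(\delta_x)\le\eta^n$ for all $x\in S$ and $n\ge1$.
\end{enumerate}
Then there is $V_0\colon E\to[0,\infty]$ such that $2PV_0\le V_0+1$ and, for every $\mu$,
\begin{equation}\label{keyres}
\mu V_0\le1+5\sum_{n\ge0}2^nw_n(\mu),\qquad k_n(\mu)\le2^{1-n}(1+\mu V_0).
\end{equation}
\end{Proposition}
\begin{proof}
Define $g_0^\pm=1$ and $g_{n+1}^\pm=\chi^\pm Pg_n^\pm$. These functions take values in $[0,1]$. Each $g_n^+$ is increasing and each $g_n^-$ is decreasing. Put $u_0=1$ and, for $n\ge1$,
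\begin{align*}
a_n&:=\max_\pm\pi g_n^\pm,&q_n&:=\max_\pm\sup_{x\in S}Pg_n^\pm(x),\\
u_n&:=\sup_{x\in S}k_n(\delta_x),&e_n&:=\max_\pm\sup_{x\in S}|Pg_n^\pm(x)-\pi g_n^\pm|.
\end{align*}

\textbf{Step 1: last exit.} Fix a sign and omit it from the notation. Since $g_{i+1}=Pg_i-(1-\chi)Pg_i$, induction gives
\begin{equation}\label{lastexit}
g_n=1-\sum_{i=0}^{n-1}P^{n-1-i}\bigl[(1-\chi)Pg_i\bigr].
\end{equation}
By (ii) and monotonicity, $Pg_i\le q_i$ on $\{\chi<1\}$ for $i\ge1$. Therefore
$$
(1-\chi)Pg_i=q_i(1-\chi)-(1-\chi)(q_i-Pg_i)_+.
$$
Both functions on the right are monotone with values in $[0,q_i]$. The term $i=0$ in \eqref{lastexit} is $P^{n-1}(1-\chi)$. Integrating \eqref{lastexit} against $\mu-\pi$, we obtain
\begin{equation}\label{ineq1}
|\mu g_n-\pi g_n|\le w_{n-1}(\mu)+2\sum_{i=1}^{n-1}q_i\,k_{n-1-i}(\mu).
\end{equation}
Taking $\mu=P(x,\cdot)$ with $x\in S$ gives, for $n\ge1$,
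\begin{equation}\label{sys1}
e_n\le\eta^n+2\sum_{i=1}^{n-1}q_iu_{n-i},\qquad q_n\le a_n+e_n.
\end{equation}
By invariance and (i),
$$
\pi g_{n+1}=\pi g_n-\pi\bigl((1-\chi)Pg_n\bigr)\le\pi g_n-\pi(S_0)(\pi g_n-e_n).
$$
Hence
\begin{equation}\label{sys2}
a_1\le\eta,\qquad a_{n+1}\le\eta a_n+e_n.
\end{equation}

\textbf{Step 2: first entrance.} Let $f\colon E\to[0,1]$ be increasing, and put $F_n=P^nf-\pi f$. By (ii), $\pm F_n\le u_n$ on $\{\chi^\pm<1\}$. Since $F_n=(1-\chi^\pm)F_n+\chi^\pm PF_{n-1}$, induction gives
\begin{equation}\label{ineq2}
\pm F_n\le u_n+R_n^\pm,\qquad R_n^\pm:=\sum_{j=1}^ng_j^\pm u_{n-j}.
\end{equation}
Let $\tilde F_n$ be the truncation of $F_n$ to $[-u_n,u_n]$. It is increasing, and $-R_n^-\le F_n-\tilde F_n\le R_n^+$. We have $F_{n+1}(x)=PF_n(x)-\pi F_n$. So for $x\in S$, assumption (iii) yields
$$
\pm F_{n+1}(x)\le2\eta u_n+PR_n^\pm(x)+\pi R_n^\mp.
$$
Consequently,
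\begin{equation}\label{sys3}
u_1\le\eta,\qquad u_{n+1}\le2\eta u_n+\sum_{j=1}^n(q_j+a_j)u_{n-j}.
\end{equation}

\textbf{Step 3: closing the system.} For a sequence $s$ write $[s]_N=\sum_{n=1}^N2^ns_n$. Inequalities \eqref{sys1}, \eqref{sys2} and \eqref{sys3} give
\begin{align*}
[e]_N&\le\frac{2\eta}{1-2\eta}+2[q]_{N-1}[u]_{N-1},\\
[a]_N&\le2\eta+2\eta[a]_{N-1}+2[e]_{N-1},\\
[q]_N&\le[a]_N+[e]_N,\\
[u]_N&\le2\eta+4\eta[u]_{N-1}+2\bigl([q]_{N-1}+[a]_{N-1}\bigr)\bigl(1+[u]_{N-1}\bigr).
\end{align*}
We claim that for all $N$
\begin{equation}\label{closed}
[e]_N\le3\eta,\qquad[a]_N\le9\eta,\qquad[q]_N\le12\eta,\qquad[u]_N\le50\eta.
\end{equation}
This is trivial for $N=0$. If it holds for $N-1$, the right--hand sides for $e$, $a$ and $u$ are at most $2.7\eta$, $8.1\eta$ and $46\eta$, respectively. The bound for $q$ follows, and so does \eqref{closed}.

\textbf{Step 4: the Lyapunov function.} Put $V_0=\sum_{n\ge1}2^n(g_n^++g_n^-)$. From $Pg_n\le g_{n+1}+q_n$ and \eqref{closed} we get $2PV_0\le V_0+48\eta\le V_0+1$.

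Fix $\mu$, and set
$$
G_N=\sum_{n=1}^N2^n\mu(g_n^++g_n^-),\qquad H_N=\sum_{n=0}^N2^nk_n(\mu),\qquad w=\sum_{n\ge0}2^nw_n(\mu).
$$
By \eqref{ineq2}, $H_N\le(1+[u]_N)(1+G_N)\le2(1+G_N)$. By \eqref{ineq1},
$$
G_N\le2\bigl([a]_N+2w+4[q]_NH_N\bigr)\le18\eta+4w+192\eta(1+G_N).
$$
Since $G_N$ is finite and $192\eta<0.1$, it follows that $G_N\le1+5w$. Letting $N\to\infty$ proves \eqref{keyres}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:converse}]
Lemma~\ref{L:Harris} gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is immediate.

Under (H), \eqref{gap} shows that $\kappa(P_t^x,\pi)\to0$ uniformly on each level set of $V$. So every level set is order--small. If $V$ is locally bounded, a neighbourhood of any point of the support of $\pi$ lies in a level set, and (d) follows.

Suppose in addition that the swap condition holds on a set of positive measure, with sets $A\po B$. By invariance, $\pi(A)$ and $\pi(B)$ are positive. Choose compact $A_0\subset A$ and $B_0\subset B$ of positive measure. Then $A_0^\dn\po B_0^\up$, and both sets have monotone indicators. Uniform convergence in $\kappa$ now gives the swap condition on every level set.

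It remains to derive (H) from (c) and from (d). In each case we apply Proposition~\ref{P:key} to $P=P_T$ for a large $T$, and check that
\begin{equation}\label{wbound}
\sum_{n\ge0}2^nw_n(P_s^x)\le CM(x)\quad\text{for all }s,x.
\end{equation}

\textbf{Step 1: assuming (c).} Choose a compact set $S=S_0$ with $\pi(S)\ge1-\eta$ on which $M\le L$, where $L\ge1$. Let $\chi^+$ and $\chi^-$ be the indicators of $E\setminus S^\dn$ and $E\setminus S^\up$. Choose $T$ with $Le^{-\lambda T}\le\eta$. Then (i)--(iii) and \eqref{wbound} hold.

\textbf{Step 2: assuming (d), convergence in $\kappa$ is locally uniform.} Compatibility has three direct consequences.
\begin{itemize}
\item The distance to a decreasing set is an increasing function, and the distance to an increasing set is a decreasing function.
\item If $O$ is open, so are $O^\dn$ and $O^\up$.
\item A point at distance less than $\delta$ from $F^\dn$ lies below a point at distance less than $\delta$ from $F$. The same holds with the order reversed.
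\end{itemize}
Let $O_L$ be the interior of $\{M\le L\}$. These sets increase to $E$. For open $O$, the indicators of $O^\dn$ and $O^\up$ are increasing limits of monotone Lipschitz functions. Hence (d) gives
\begin{equation}\label{port}
\liminf_{t\to\infty}\inf_{x\in O_L}\min\bigl(P_t(x,O^\dn),P_t(x,O^\up)\bigr)\ge\pi(O).
\end{equation}

Let $U$ be the open order--small set, with constants $T_0,\eps$, and put $p=\pi(U)/2$. For increasing $f\colon E\to[0,1]$ we have
$$
\sup_{U^\dn}P_{T_0}f\le\inf_{U^\up}P_{T_0}f+1-\eps.
$$
Together with \eqref{port} for $O=U$, this shows that
\begin{equation}\label{smallOL}
D_t(L):=\sup_{x,y\in O_L}\kappa(P_t^x,P_t^y)\le1-p\eps\quad\text{for all large }t.
\end{equation}
The function $D_t(L)$ is nonincreasing in $t$. Put $D=\sup_L\lim_tD_t(L)$.

Fix $L$ and $\delta>0$, and choose $L'$ with $\pi(O_{L'})>1-\delta$. Take $t$ so large that \eqref{smallOL} holds and $P_t(x,O_{L'}^\dn\cap O_{L'}^\up)\ge1-2\delta$ for all $x\in O_L$. For $f$ as above, truncate $P_sf$ to the interval between its infimum and supremum over $O_{L'}$. The result is increasing, has oscillation at most $D_s(L')$, and agrees with $P_sf$ on $O_{L'}^\dn\cap O_{L'}^\up$. Therefore
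$$
D_{t+s}(L)\le(1-p\eps)D_s(L')+4\delta.
$$
Letting $s\to\infty$ gives $D\le(1-p\eps)D+4\delta$, so $D=0$. For $x\in O_L$ and $L'\ge L$, invariance gives $\kappa(P_t^x,\pi)\le D_t(L')+\pi(E\setminus O_{L'})$. Hence $\kappa(P_t^x,\pi)\to0$ uniformly on each $O_L$.

\textbf{Step 3: assuming (d), the proposition applies.} Choose a compact $S_0$ with $\pi(S_0)\ge1-\eta$. Then choose $L\ge1$ and $\delta\in(0,1]$ such that $S:=O_L$ contains the $\delta$-neighbourhood of $S_0$. Put
$$
\chi^+=1\wedge\delta^{-1}\dist(\cdot,S_0^\dn),\qquad\chi^-=1\wedge\delta^{-1}\dist(\cdot,S_0^\up).
$$
These functions are monotone and $\delta^{-1}$-Lipschitz, and they satisfy (i) and (ii). By Step 2, we can choose $T$ such that $\kappa(P_T^x,\pi)\le\eta$ on $S$ and $\delta^{-1}Le^{-\lambda T}\le\eta$. Then (iii) and \eqref{wbound} hold.

\textbf{Step 4: conclusion.} In both cases, \eqref{keyres} and \eqref{wbound} give $P_sV_0(x)\le C(1+M(x))$ for all $s$ and $x$. Define $\gamma$ by $e^{\gamma T}=2$, and put
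$$
V:=\int_{[0,T)}e^{\gamma s}P_sV_0\,ds,
$$
where $ds$ is counting measure in discrete time. Then $V\le C(1+M)$. So $V$ is finite, and it is locally bounded in case (d). Moreover,
\begin{equation}\label{Vid}
e^{\gamma t}P_tV=V+\int_{[0,t)}e^{\gamma s}P_s(2P_TV_0-V_0)\,ds\le V+\int_{[0,t)}e^{\gamma s}\,ds,
\end{equation}
which is \eqref{lyap}. In continuous time, differentiating the identity in \eqref{Vid} and integrating again gives $P_tV\le V-\gamma\int_0^tP_sV\,ds+t$.

For each $x$ there is $s<T$ with $P_sV_0(x)\le V(x)/T$. Applying \eqref{keyres} to $\mu=P_s^x$, and using that $\kappa(P_t^x,\pi)$ is nonincreasing in $t$, we get
$$
\kappa(P_t^x,\pi)\le8(1+V(x)/T)e^{-\gamma t}.
$$
So all level sets of $V$ are order--small, and (H) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Banach}]
(i) Fix $x$. By \eqref{cauchy} and \eqref{tails}, for every $\delta>0$ there is $R\ge1$ such that $P_t^x(\|z\|>R)\le\delta$ for all large $t$. Then \eqref{transfer} shows that $(P_t^x)$ is $\W$-Cauchy, and Lemma~\ref{L:Harris} provides $\pi$.

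Inequality \eqref{Brate} is \eqref{transfer} with $\mu=\pi$. If $\pi$ has a moment of positive order, taking $R=\kappa^{-b/2}$ bounds $\W$ by a positive power of $\kappa$. Then \eqref{experg} follows from \eqref{gap} and $\W\le1$.

(ii), (iii) We transplant the dyadic chain $s\mapsto s/2,\ (s+1)/2$ to a curve in $E$. Let $\Psi\colon[0,1]\to E$ be continuous, increasing and injective, with $\Psi(0)=0$ and $\|\Psi\|\le1/2$. Put
$$
\ell(x)=\max\bigl(\{0\}\cup\{s:\Psi(s)\po x\}\bigr).
$$
This function is increasing and upper semicontinuous, and $\ell(\Psi(s))=s$. Let the kernel $Q$ send $x$ to $\Psi(\ell(x)/2)$ or $\Psi((\ell(x)+1)/2)$ with equal probabilities. Take $P_t=Q^t$ in discrete time and $P_t=e^{t(Q-I)}$ in continuous time.

This transition function is order--preserving. It satisfies the swap condition on $E$ with $A=\{\Psi(1/2)\}^\dn$ and $B=\{\Psi(1/2)\}^\up$. Its invariant measure $\pi$ is the image of Lebesgue measure under $\Psi$. The measure $Q^k(0,\cdot)$ is uniform on the points $\Psi(i2^{-k})$, $0\le i<2^k$. Comparing Riemann sums gives $\kappa(Q^k(0,\cdot),\pi)\le2^{-k}$. All these measures live on a set of diameter at most $1$, so $1$-Lipschitz test functions give lower bounds for $\W$.

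We take $\Psi=\sum_{j\ge1}\omega_j\psi_{m_j}$, with weights $\omega_j$, integers $m_j$ and curves $\psi_m$ chosen as follows.

\textbf{Case 1: the cone is normal.} Let $n=2^{m+3}$. Since $\alpha(n)\le n^\beta$, there are $z_1,\dots,z_n\in E_+$ with $\|z_i\|\ge1$ and $\|\sum z_i\|\le2n^\beta$. Let $\psi_m$ be piecewise linear with
$$
\psi_m(i/n)=\frac{z_1+\dots+z_i}{2C_0n^\beta},\qquad0\le i\le n.
$$
It is increasing and injective, and $\|\psi_m\|\le1$. We require $\sum\omega_j\le1/2$.

If $|s-s'|\ge2^{-m_j-2}$, the interval between $s$ and $s'$ contains a full linear piece of $\psi_{m_j}$. Normality then gives $\|\Psi(s)-\Psi(s')\|\ge c\,\omega_j2^{-\beta m_j}$. The points of $[0,1]$ at distance at least $2^{-m_j-2}$ from $2^{-m_j}\Z$ form a set of measure $1/2$. Let $F_j$ be the distance to the finite set $\Psi(2^{-m_j}\Z\cap[0,1])$. Then
\begin{equation}\label{lower}
\pi F_j-Q^kF_j(0)\ge c\,\omega_j2^{-\beta m_j},\qquad k\le m_j,
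\end{equation}
with $c$ depending only on $C_0$. If $\beta>0$, the cone is normal by Lemma~\ref{L:Banach}, and the choice $m_j=j$, $\omega_j=j^{-2}/4$ proves (iii). For (ii) we take $\omega_j=100^{-j}$.

\textbf{Case 2: the cone is not normal.} Then $\beta=0$. Let $n=2^m$, and choose $0\po z\po y$ with $\|z\|=1$ and $\|y\|\le1/(100n)$. Put
$$
\psi_m(s)=2\dist(ns,\Z)\,z+3ns\,y.
$$
Its derivative dominates $ny$, so it is increasing and injective. Also $\|\psi_m\|\le2$, and $\psi_m$ is $3n$-Lipschitz. Take $\omega_j=100^{-j}$. Let $F_j$ be a linear functional of norm $1$ that equals $1$ at the vector $z$ used in $\psi_{m_j}$.

Let $m_j/4\le k\le m_j$, and consider the contributions of the summands of $\Psi$ to $\pi F_j-Q^kF_j(0)$.
\begin{itemize}
\item The $j$th summand contributes at least $0.48\,\omega_j$, because $2\dist(2^{m_j}s,\Z)$ has mean $1/2$ and vanishes on $2^{-k}\Z$.
\item The later summands contribute at most $4\sum_{i>j}\omega_i\le0.05\,\omega_j$ in absolute value.
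\item The earlier summands contribute at most $3\cdot2^{-m_j/4}\sum_{i<j}2^{m_i}$ in absolute value. This is below $0.1\,\omega_j$ if $m_j$ is large enough.
\end{itemize}
So \eqref{lower} holds for $m_j/4\le k\le m_j$, with $c=1/4$.

To finish (ii) in both cases, choose even integers $m_j$ inductively and put $t_j=m_j/2$. As $m_j\to\infty$, a Poisson variable with mean $t_j$ lies in $[m_j/4,m_j]$ with probability tending to $1$. Also $|\pi F_j-Q^kF_j(0)|\le1$ for every $k$. So for $m_j$ large enough, in discrete and in continuous time,
$$
\W(P_{t_j}^0,\pi)\ge c\,\omega_j/2\ge j\,r(t_j).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:lattice}]
Assume (I). Let $M^*(x)$ be the supremum of $e^{\lambda t}|P_tf(x)-\pi f|$ over all $t$ and all increasing $1$-Lipschitz $f\colon E\to[0,1]$. Then $M^*\le M$. By order preservation, $M^*(x)\le\max(M^*(y),M^*(z))$ whenever $y\po x\po z$.

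If $x_n\to x$, then along a subsequence $h=\sum_n|x_n-x|$ converges, and $x-h\po x_n\po x+h$. So $M^*(x_n)$ cannot tend to infinity, and $M^*$ is locally bounded. Thus (d) holds, and Theorem~\ref{T:converse} gives (II).

The reverse implication follows from Theorem~\ref{T:Banach}(i) and Example~\ref{E:cotype}.
\end{proof}

\subsection{Proofs for Section~\ref{S:4}}

\begin{proof}[Proof of Theorem~\ref{T:spde}]
Write $\|\cdot\|$ for the $L_2$ norm, $\bar x=\int_\T x$, $x^\circ=x-\bar x$, and $F(x)=\int_\T f(x(\xi),\xi)\,d\xi$. We may assume $\bar\sigma_1>0$. The solution satisfies
\begin{align}
u(t)&=e^{t\Delta}x+\int_0^te^{(t-s)\Delta}f(u(s),\cdot)\,ds+w(t),\label{mild}\\
w(t)&=\sum_k\Bigl(\sigma_kW^k(t)+\int_0^te^{(t-s)\Delta}\Delta\sigma_k\,W^k(s)\,ds\Bigr),\label{conv}\\
\bar u(t)&=\bar x+\int_0^tF(u(s))\,ds+\sum_k\bar\sigma_kW^k(t).\label{mean}
\end{align}
If $\|x^\circ\|\le\zeta|\bar x|$, the set $\{|x^\circ|>|\bar x|/2\}$ has measure at most $4\zeta^2$. By dominated convergence, uniformly over such $x$,
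\begin{equation}\label{Flim}
\Bigl|F(x)-\int_\T f_\pm\Bigr|\le8\zeta^2\|f\|_\infty+o(1)\quad\text{as }\bar x\to\pm\infty.
\end{equation}

\textbf{Step 1: the swap condition holds on every ball.} Choose $T>1$ such that $\int_0^1e^{(T-s)\Delta}\sigma_1\,ds\ge\bar\sigma_1/2$ everywhere. Adding $a(t\wedge1)$ to $W^1$ adds $a$ times this function to $w(T)$, and changes the law of $W^1$ to an equivalent one. Since $w(T)$ is a bounded function, the events $\{\inf w(T)\ge L\}$ and $\{\sup w(T)\le-L\}$ have positive probability for every $L$.

At time $T$, the first two terms of \eqref{mild} are bounded in the supremum norm, uniformly over $x$ in a ball. Hence the swap condition holds on the ball with $A=\{0\}^\dn$ and $B=\{0\}^\up$.

\textbf{Step 2: sufficiency.} Let $\delta=\min(-\int f_+,\int f_-)>0$. Write $\langle s\rangle=\sqrt{1+s^2}$, and put $\Lambda(x)=\langle\bar x\rangle+a\langle\|x^\circ\|\rangle$ with $a>0$. By It\^o's formula and Poincar\'e's inequality, the martingale part of $\Lambda(u(t))$ has a bounded rate of quadratic variation, and its drift is at most $b(u(t))$, where
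$$
b(x)=\frac{\bar x}{\langle\bar x\rangle}F(x)+\frac{C_1}{\langle\bar x\rangle^{3}}+a\bigl(C_1-\|x^\circ\|\bigr).
$$
Here $C_1$ does not depend on $a$. Choose $a$ with $aC_1\le\delta/4$.

We have $b\le-\delta/2$ when $\|x^\circ\|$ exceeds some $L_0$. By \eqref{Flim}, the same holds when $\|x^\circ\|\le L_0$ and $|\bar x|$ is large. So $b$ is bounded above, and $b\le-\delta/2$ outside a ball.

For small $\eps>0$, the drift of $V=e^{\eps\Lambda}$ is therefore at most $-\gamma V+\gamma K$ for some $\gamma,K>0$. Localization and Fatou's lemma give \eqref{lyap}. The level sets of $V$ are bounded, so (H) holds by Step 1. Theorem~\ref{T:Banach}(i) applies with $\beta=1/2$, and $\pi V\le K$ provides the moment.

\textbf{Step 3: necessity.} Suppose that the equation is exponentially ergodic and that $\int f_+\ge0$. The case $\int f_-\le0$ is symmetric. By Step 1 and Corollary~\ref{C:lattice}, condition (H) holds for some $V$.

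By \eqref{gap}, there are $T,L'$ such that $\P(\bar u(T)\le L')\ge1/2$ for all initial conditions in $\{V\le2K\}$. Since $F$ is bounded, \eqref{mean} then gives $\{V\le2K\}\subset\{\bar x\le L\}$ for some $L>0$. On $\{V>2K\}$ we have $P_1V\le\vartheta V$ with $\vartheta=(1+e^{-\gamma})/2$. Thus, for every initial condition $x$,
\begin{equation}\label{return}
\P\bigl(\bar u(n)>L\text{ for }n=0,\dots,N\bigr)\le\frac{V(x)}{2K}\,\vartheta^N.
\end{equation}

Fix $h>0$ with $e^{-h^2}>\vartheta$, and put $g=h\bar\sigma_1$. By \eqref{Flim}, there are $\zeta>0$ and $L_1>L$ such that $F\ge-g/2$ on
$$
G:=\{x:\bar x\ge L_1,\ \|x^\circ\|\le\zeta\bar x\}.
$$
Let $v$ solve \eqref{spde} with $W^1(t)+ht$ in place of $W^1(t)$, starting from a constant $L_2$. By \eqref{mild}, \eqref{conv} and the spectral gap of $\Delta$,
$$
\|v^\circ(t)\|\le C\Bigl(1+\sup_{s\le t}|W(s)|\Bigr),
$$
with $C$ independent of $t$ and $L_2$. Since $\sup_{s\le t}|W(s)|/t\to0$ almost surely, there is $L_3$, independent of $L_2$, such that with probability at least $1/2$
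$$
\Bigl|\sum_k\bar\sigma_kW^k(t)\Bigr|+\zeta^{-1}\|v^\circ(t)\|\le L_3+gt/2\quad\text{for all }t\ge0.
$$
Take $L_2=L_1+L_3+1$. On this event, up to the first exit time from $G$,
$$
\bar v(t)\ge L_2+gt/2-\Bigl|\sum_k\bar\sigma_kW^k(t)\Bigr|\ge L_1+1+\zeta^{-1}\|v^\circ(t)\|.
$$
By continuity, $v$ never leaves $G$.

The Girsanov density of the shift on $[0,N]$ has second moment $e^{h^2N}$. By the Cauchy--Schwarz inequality, the left--hand side of \eqref{return} with $x\equiv L_2$ is at least $e^{-h^2N}/4$. This contradicts \eqref{return} for large $N$.
\end{proof}

\end{document}
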